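# An Inverse-Square Law for In-Place Sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many moves an in-place sorting algorithm needs in order to approach the information-theoretic bound on comparisons. For every fixed $0<\varepsilon\le1$, we give a randomized in-place algorithm that sorts $n$ distinct keys with at most $\lg n!+\varepsilon n$ comparisons, in expectation and with high probability. It always makes $O(n/\sqrt\varepsilon)$ moves. The best previous bound with linearly many moves was $n\lg n+O(n)$ comparisons. We also prove that $\Omega(n/\sqrt\varepsilon)$ moves are necessary, even for randomized algorithms on random inputs. The optimal excess over $\lg n!$ is therefore inversely proportional to the square of the number of moves per element.

## 1 Introduction

Sorting $n$ distinct keys takes at least $\lg n!\approx n\lg n-1.4427n$ comparisons and $\Omega(n)$ moves on average. An algorithm is *in-place* if, besides the array, it uses $O(1)$ element cells and $O(1)$ words of $O(\lg n)$ bits. The question of how close such an algorithm can come to both bounds goes back to Munro and Raman [MR92].

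With $O(n)$ moves, Franceschini and Geffert [FG05] achieved $2n\lg n+o(n\lg n)$ comparisons, and Geffert and Gajdoš [GG11] achieved $n\lg n+O(n\lg\lg n)$. Xu and Chick [XC26] recently reached $n\lg n+O(n)$ by randomization. Their algorithm spends several comparisons per element on bookkeeping, so a linear gap to $\lg n!$ remains.

Smaller gaps were known only with more moves or more space. Reinhardt [Rei92] sorts in-place with $n\lg n-1.3n+O(\lg n)$ comparisons and $\varepsilon n\lg n$ moves. Edelkamp, Weiß and Wild [EWW20] average $n\lg n-1.4106n+o(n)$ comparisons with $O(\lg n)$ extra words and $O(n\lg n)$ moves. Sergeev [Ser21] showed that unrestricted decision trees attain $\lg n!+o(n)$.

We show that linearly many moves bring an in-place algorithm within $\varepsilon n$ of $\lg n!$, and we find the optimal dependence on $\varepsilon$. For every fixed $M\ge1$:

- $O(Mn)$ moves suffice for $\lg n!+O(n/M^2)$ comparisons (Theorem 3.2).
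- Every in-place algorithm with at most $Mn$ expected moves makes $\lg n!+\Omega(n/M^2)$ expected comparisons (Theorem 4.6).

In particular, $\lg n!+o(n)$ comparisons are attainable with $O(nf(n))$ moves exactly when $f(n)\to\infty$.

The algorithm is unstable, and its comparison bound assumes distinct keys. Throughout, *w.h.p.* means with probability $1-n^{-\omega(1)}$. We do not settle the deterministic worst-case problem posed in [XC26].

### 1.1 Technical Overview

As in samplesort [FM70], we distribute the elements into buckets of polylogarithmic size. The difficulty is to find a free cell in a bucket. Its fill level cannot be kept in a register, and reading even one encoded bit per element would waste $n$ comparisons. Section 2 avoids this with three devices.

- **Blind updates.** If the fill level is within $O(M)$ of the value predicted by a global clock, a rotation of $O(M)$ cells inserts an element without comparisons.
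- **Rare recentring.** The error of the prediction is a random walk. It needs correcting about once per $M^2$ insertions.
- **Alarms inside useful searches.** The next element to be searched is drawn from a cell of the current bucket. If the walk has strayed, that cell holds an element of the same bucket, so the search retraces its previous path. Otherwise the search does ordinary useful work.

Section 3 sorts the buckets and carves all workspace out of the array.

Section 4 shows that blindness is forced. If few comparisons are wasted, then, given occasional memory snapshots, the cells moved in a short stretch are nearly independent of both the past and the future of the computation. Those $O(M)$ cells look typical before and after they are moved, yet they must gain about one well-placed element. Shifting a statistic of range $O(M)$ by one costs $\Omega(1/M^2)$ bits, by Pinsker's inequality.

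## 2 Distributing with Additional Memory

Let $n$ be large, $\lambda=\lceil\lg n\rceil$, and $M=8^\ell=O(\lg\lg n)$ for an integer $\ell\ge0$. Let $K$ be the power of two with $\lambda^{12}\le n/K<2\lambda^{12}$, and put

$$\sigma=\lambda^{10},\qquad \Delta=M\lfloor\lambda^9/M\rfloor,\qquad s=\lfloor (n-1)/K\rfloor-2\sigma,\qquad s'=s-2\Delta .$$

Hidden constants in Sections 2 and 3 are absolute. We are given the following.

- There are $K-1$ sorted *splitters* cutting $[0,1]$ into *buckets* $0,\dots,K-1$. The bucket lengths $p_a$ satisfy
$$|Kp_a-1|\le\lambda^{-4}.\tag{1}$$
A *search* for an element makes $\lg K$ comparisons with splitters. Each yields the next binary digit of the element's bucket number.
- Each bucket has a sorted block of $\sigma-1$ elements belonging to it. Elements known to belong to the bucket that stores them are *settled*.
- Each bucket has $s+\sigma$ *fresh* elements, and one more lies in a cell called the *hand*. Fresh keys are independent, uniform in $[0,1]$, and have never been compared.

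The objective is to collect $s'$ settled elements for every bucket in a contiguous block. All moves are made by swaps.

### 2.1 Structure of the Memory

A *bit* is encoded by the order of two settled elements [Mun86]. Reading it takes one comparison. Flipping or relocating it takes none.

Each bucket has a *fill level* $c$, which the algorithm does not know, and three structures at fixed addresses.

**The segment** $S[0..s-1]$ holds settled elements in its first $c$ cells and fresh elements in the rest.

**The ring** $R$ has $\Delta$ entries, indexed modulo $\Delta$. Each entry consists of a cell and a bit. Entries $c-4M,\dots,c+4M$ hold a fresh element and the bit 1. All other entries hold a settled element and the bit 0.

**The reservoir** has $2\Delta/M$ blocks of $M$ cells. A block is *full* (all settled) or *empty* (all fresh), and a bit records which.

Initially $c=\Delta$ and half of the blocks are full. This uses at most $9\Delta<\sigma$ settled elements per bucket. It is set up with $O(K\sigma)$ swaps and no comparisons.

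### 2.2 Updating the Structure

**The operation** $\mathrm{push}(z,u,v)$ requires $u\le c\le v$ and a settled element in cell $z$.

1. Swap $z$ with $S[v]$, and rotate $S[u..v]$ one position to the right.
2. Rotate the ring entries $u-4M,\dots,v+4M+1$ one position to the right.

This leaves a fresh element in $z$ and establishes the invariants for fill level $c+1$. It takes $O(v-u+M)$ moves and no comparisons.

**The operation** $\mathrm{pop}(z,u,v)$ performs the same swaps in reverse order. It requires $u\le c-1\le v$ and a fresh element in $z$. It decreases $c$ by one and leaves a settled element in $z$.

At step $t$ the predicted fill level is $h_t=\Delta+\lfloor t/K\rfloor$. The *deviation* of the bucket is $D=c-h_t$.

**The operation** $\mathrm{recentre}$ replaces $D$ by $D\bmod M$.

1. Read the bits of $R[h_t+jM]$ for $j=0,\pm1,\pm2,\dots$ until a 1 is found. Then increase $j$ to the last value whose bit is 1. That value is $q+4$, where $q=\lfloor D/M\rfloor$.
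2. If $q>0$, repeat $q$ times: find an empty reservoir block, fill it by $M$ pops, and flip its bit. If $q<0$, empty $|q|$ full blocks by pushes in the same way.

Blocks are found by reading the bits of uniformly random blocks, as in the randomized cache lines of [XC26]. After step 1, $c$ is confined to $M$ known values, so each push or pop takes $O(M)$ moves. Recentring thus costs $O(1+|q|)$ comparisons, $|q|$ block lookups and $O(|q|M^2)$ moves.

### 2.3 Inserting into the Structure

For each *level* $i=0,\dots,\ell$, define

$$o_i=2M/2^i,\qquad \theta_i=4M-o_i,\qquad \varphi_i=64^i\Big/\sum_{j=0}^{\ell}64^j=\Theta(64^i/M^2).$$

We first search the element in the hand, obtaining its bucket $a_1$. For $t=1,\dots,T$, where $T=Ks'$, we then do the following in bucket $a_t$.

1. Draw a level $i$ with probability $\varphi_i$, and a uniform sign $\eta\in\{\pm1\}$. The *tap* is the entry $R[h_t-\eta o_i]$.
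2. Begin to search the element in the tap. If the first $7i$ digits agree with those of $a_t$, read the tap's bit. If the bit is 0, an *alarm* occurs: abandon the search, recentre, and restart the search with the element now in the tap.
3. Finish the search. Call the searched element $y$ and its bucket $a_{t+1}$.
4. Call $\mathrm{push}(\text{hand},h_t-6M,h_t+6M)$. This carries $y$ one ring entry forward. Swap $y$ with the fresh element now in the hand.

A settled element agrees with $a_t$ in every digit. Hence an alarm occurs exactly when

$$|D+\eta o_i|>4M,\tag{2}$$

which implies $|D|>\theta_i$. After step 2, condition (2) is false, whether or not we recentred. So $y$ is fresh, and at that point

$$\eta D\le\theta_i,\qquad |D|\le6M.\tag{3}$$

The push is therefore legal, and the final swap restores the ring invariant.

Each step consumes one fresh element, chosen without inspecting it. The buckets $a_t$ are consequently independent with distribution $(p_a)$, and independent of the levels and signs. The triples (bucket, level, sign) determine all deviations and alarms. We first analyze this process as if the structures were unbounded and the steps continued forever.

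Call step $t$ a *visit* to bucket $a_t$. Its *charge* is $1+i+|q|$ if it raises an alarm, and 0 otherwise.

**Lemma 2.1.** *For every bucket $a$ and every $k\ge1$, the $k$th visit to $a$ has expected charge $O(1/M^2)$.*

*Proof.* Let $t_1<t_2<\dots$ be the visits and $t_0=0$. The variables $\xi_k=1-(t_k-t_{k-1})/K$ are independent and identically distributed. By (1), they have mean $O(\lambda^{-4})$ and bounded fourth moment.

Let $D_k$ and $D_k^+$ be the deviation before and after step 2 of visit $k$, and put $D_0^+=-1$. If there is no alarm strictly between visits $k'$ and $k$, then

$$\big|D_k-D_{k'}^+-(\xi_{k'+1}+\dots+\xi_k)\big|<1.\tag{4}$$

Fix $i\ge1$ and a sign $\eta$, and suppose that $\eta D_k>\theta_i$. Let $k-G$ be the last earlier visit with level $i-1$ and sign $\eta$, or 0 if there is none. Then $G$ is independent of the $\xi$'s and is dominated by a geometric variable with parameter $\varphi_{i-1}/2$.

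Let $k'$ be the last visit in $(k-G,k)$ with an alarm, or $k-G$ if there is none. We have $\eta D^+_{k'}\le\theta_{i-1}$, either by (3) or because $|D_{k'}^+|\le M$. Deviations are integers and $\theta_i-\theta_{i-1}=o_i$, so (4) gives

$$\max_{1\le g\le G}|\xi_{k-g+1}+\dots+\xi_k|\ge o_i .$$

By Doob's inequality, this maximum has fourth moment $O(\mathbb E G^2+\lambda^{-16}\mathbb E G^4)=O(\varphi_{i-1}^{-2})$. Therefore

$$\Pr[|D_k|>\theta_i]=O(\varphi_{i-1}^{-2}o_i^{-4})=O(256^{-i}).$$

The final bound is trivial for $i=0$. The level of visit $k$ is independent of $D_k$, so an alarm at level $i$ has probability $O(\varphi_i256^{-i})=O(4^{-i}/M^2)$. The term $1+i$ thus contributes $O(1/M^2)$ to the expected charge.

By (3) and (4), $|q|\le8+|\xi_k|/M\le 9+\xi_k^2/M^2$. The term $|q|$ therefore contributes at most $9\Pr[\text{alarm}]+\mathbb E\xi_k^2/M^2=O(1/M^2)$. ∎

**Theorem 2.2.** *W.h.p., the procedure fills the first $s'$ cells of every segment with settled elements, using $(T+1)\lg K+O(n/M^2)$ comparisons and $O(Mn)$ moves.*

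*Proof.* Let $N_a(t)$ count the visits to $a$ up to step $t$. For $t\le T$, its mean is $t/K\pm O(\lambda^8)$. Chernoff bounds give, w.h.p.,

$$|N_a(t)-t/K|\le\Delta/10\qquad\text{for all }a\text{ and all }t\le T.\tag{5}$$

Under (5), no bucket goes unvisited for more than $K\Delta/5$ steps. Together with (3), this gives $|D|\le\Delta/4$ at all times. Thus segment accesses stay in range, and reduction modulo $\Delta$ causes no ambiguity in the ring.

The net number of elements deposited in a reservoir is $N_a(t)-\lfloor t/K\rfloor-D\pm1$, which is less than $\Delta/2$ in absolute value. Each probe of a block lookup therefore succeeds with probability at least $1/4$. At the end, $c\ge h_T-\Delta/4\ge s'$.

Apart from the $T+1$ completed searches, we pay for alarms and for bits read without an alarm. Such a bit is read only if $a_t$ and $a_{t+1}$ share their first $7i$ digits. This coincidence has probability $\sum_i\varphi_i\,O(128^{-i})=O(1/M^2)$.

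Let $F$ be the number of coincidences plus the total charge, with each bucket's total capped at $\lambda^{22}$. Under (5), a bucket has at most $2s$ visits, each of charge $O(\Delta)$, so the cap is not reached. Lemma 2.1 gives $\mathbb EF=O(n/M^2)$.

Changing one triple affects at most two buckets and changes $F$ by $O(\lambda^{22})$. By McDiarmid's inequality, $F=O(n/M^2)$ w.h.p. The at most $F$ block lookups then make $O(n/M^2)$ probes w.h.p. The remaining extra comparisons number $O(F)$, and the moves number $O(MT+M^2F)=O(Mn)$. ∎

## 3 Sorting In-Place

### 3.1 Sorting Small Subsequences

We use Sergeev's theorem [Ser21]: $b$ keys can be sorted with $\lg b!+o(b)$ comparisons in the worst case. Such decision trees serve as base cases, in the manner of [Rei92, EWW20], for the word-packed multiway merging of [KP99, XC26].

Let $\lambda\le m=O(\lambda^{12})$, $b=\lfloor(\lg\lambda)^{1/3}\rfloor$ and $d=\lfloor\lg(m/b)\rfloor$. Split $m$ elements into $2^d$ runs whose lengths differ by at most one and lie in $[b,2b]$.

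Optimal strategies for at most $2b$ keys are found by dynamic programming over partial orders, using $2^{O(b^2)}=o(\lambda)$ bits and time. We determine the order of each run with such a strategy, and then arrange it with at most one swap per element.

The runs are merged in passes. A pass merges $2^j\le\sqrt\lambda$ runs at a time, with $j$ as large as possible, and swaps the output into a buffer. Its tournament tree occupies $O(\sqrt\lambda\lg\lambda)$ bits.

**Lemma 3.1.** *Given a buffer of $m$ other elements that may be permuted, $m$ elements can be sorted with $m\lg(m/e)+o(m)$ comparisons and $O(m)$ moves.*

*Proof.* Since $d=O(\lg\lambda)$, there are $O(1)$ passes. A $2^j$-way merge makes at most $j$ comparisons per element, plus $2^j$ to build its tree. Merging therefore costs $dm+O(2^d)=dm+o(m)$ comparisons. As $b\to\infty$, Sergeev's theorem and Stirling's formula bound the cost of the initial runs by $m\lg(m/(2^de))+o(m)$. ∎

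### 3.2 The Full Algorithm

Round $M$ up to a power of 8 and proceed as follows.

1. Shuffle the array uniformly, using fewer than $n$ swaps.
2. Heapsort its last $K\sigma$ elements and cut them into $K$ groups of $\sigma$. The first elements of groups $1,\dots,K-1$ are the splitters. The last $\sigma-1$ elements of each group are its settled elements.
3. Run Section 2, with the segments at the front of the array.
4. Sort the first $s'$ cells of each segment by Lemma 3.1, using the end of the array as the buffer. Swap these runs, in order, into a contiguous prefix. Verify with $K-1$ comparisons that consecutive runs are in order.
5. Heapsort the remaining $r=O(n/\lambda^2)$ elements. Merge them into the prefix by the in-place algorithm of [GKP00], which takes $O(r\lg n)$ comparisons and $O(n)$ moves and time.

If step 3 leaves its structures or exceeds the bounds of Theorem 2.2, or if the verification fails, we switch to the in-place algorithm of [FG05]. It takes $O(n\lg n)$ comparisons and time and $O(n)$ moves. Only swaps precede the switch, so no key has been lost.

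**Theorem 3.2.** *Let $1\le M\le\lg\lg n$. Any array of $n$ distinct keys can be sorted in-place with*

$$\lg n!+O(n/M^2)+o(n)$$

*comparisons, both w.h.p. and in expectation, where the $o(n)$ term does not depend on $M$. The algorithm is always correct, and always uses $O(Mn)$ moves and $O(n\lg n)$ arithmetic operations and random draws.*

*Proof.* After the shuffle the relative order is uniform, so we may regard the keys as independent uniform reals. Each $p_a$ is a sum of $\sigma$ or $\sigma+1$ consecutive spacings of the sample. By a Chernoff bound, (1) fails for some $a$ with probability at most $K\exp(-\Omega(\sigma\lambda^{-8}))=n^{-\omega(1)}$.

Steps 2 and 5 make $O(n/\lambda)$ comparisons. Since $T=Ks'<n$, the searches and the small sorts make

$$(T+1)\lg K+Ks'\lg(s'/e)+o(n)\le n\lg(n/e)+o(n)\le\lg n!+o(n).$$

Theorem 2.2 bounds the other comparisons of step 3. The fallback runs with probability $n^{-\omega(1)}$, so it adds $o(1)$ to the expectation. The unconditional bounds follow from the limits imposed on step 3. ∎

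Taking $M=\Theta(1/\sqrt\varepsilon)$ gives $\lg n!+\varepsilon n$ comparisons for all large $n$.

## 4 A Matching Lower Bound

Consider any always-correct sorting algorithm with $n+O(1)$ cells and $O(\lambda)$ bits of other memory. It may be randomized and non-uniform, and only comparisons and moves are charged. From now on $M$ is a fixed positive integer. Hidden constants may depend on $M$ and on the memory bound unless we say otherwise. Apart from $\lambda$, the notation of Section 2 is not used again.

We may assume that keys move only by swaps. Indeed, no key may be lost, so only $O(1)$ cells are ever blank or hold an additional copy. A table of $O(\lambda)$ bits can record what these cells stand for, and each move is then simulated by at most one swap. Let $\kappa\lambda$ bound the memory, including this table, where $\kappa$ is an integer.

Let the keys be independent and uniform in $[0,1]$. Suppose that, in expectation, the algorithm makes at most $Mn$ moves and $\lg n!+wn/3$ comparisons, where $0<w\le1$.

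### 4.1 Blocks and Ghosts

Put $C=100\kappa$. As in time-space lower bounds [BFKLT81], we cut the computation into *blocks*. A block ends after $C\lambda$ comparisons, after $CM$ swaps, or on halting, whichever comes first.

Give each block its own string of random bits, and fix all these strings. No fixing averages fewer than $\lg n!$ comparisons. By Markov's inequality, some fixing averages at most $\lg n!+wn$ comparisons and $4Mn$ swaps. We study this deterministic algorithm. It has at most $5n/C$ blocks in expectation. Shorter runs are padded with empty blocks in a single halting state.

Let $Y_b$ be the string of outcomes in block $b$, let $Q_b$ be the memory after it, and let $A_b$ be the set of cells it swaps. Then $|A_b|\le2CM$, and $(Q_{b-1},Y_b)$ determines everything the block does. Put

$$L=\lceil\lambda^{1/4}\rceil,\qquad \Gamma=\lambda L^{-1/2},\qquad \rho=L^{-1/4}.$$

Group the blocks into *phases* $1,\dots,J$ of $L$ blocks each. Write $Z=(Q_b)_b$ and $Z^\circ=(Q_{jL})_j$. Each state takes at most $\kappa\lambda$ bits, so their entropies satisfy

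$$H(Z)\le n\lambda/20,\qquad H(Z^\circ)=O(n\lambda/L).\tag{6}$$

The *ghost law* $r_b$ is the law of $Y_b$ given $(Q_{b-1},Q_b)$. The ghost law of a phase is the law of its outcomes given its two end states. Let $\mathcal V$ be the unordered set of keys, and let $\mathrm{KL}$ denote relative entropy in bits.

**Lemma 4.1.** *For every discrete random variable $U$,*

$$\sum_b\mathbb E\,\mathrm{KL}\big(\mathrm{law}(Y_b\mid Z,U,\mathcal V,Y_{<b})\,\big\|\,r_b\big)\le wn+H(U).$$

*The same holds with $Y_{>b}$ in place of $Y_{<b}$. Both statements also hold for phases, with $Z^\circ$ in place of $Z$.*

*Proof.* By the chain rule in either direction, the sum equals

$$\sum_bH(Y_b\mid Q_{b-1},Q_b)-H(Y\mid Z,U,\mathcal V).$$

Given $Q_{b-1}$, the possible strings $Y_b$ are prefix-free. Hence $\sum_bH(Y_b\mid Q_{b-1})\le\lg n!+wn$. Conditioning each term on $Q_b$ as well subtracts $\sum_bH(Q_b\mid Q_{b-1})\ge H(Z)$. On the other hand, $Y$ determines the input order, which is independent of $\mathcal V$. So $H(Y\mid Z,U,\mathcal V)\ge\lg n!-H(Z)-H(U)$. The proof for phases is identical. ∎

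### 4.2 Tests, Labels and Luck

Let $v_x$ be the first $\lambda$ binary digits of the key of element $x$, and let $\mathrm{lcp}$ denote the length of the longest common prefix. A distribution $p$ on $\{0,1\}^\lambda$ defines a *test*

$$f(\alpha)=\lg\sum_vp(v)\,2^{\mathrm{lcp}(\alpha,v)}$$

on strings $\alpha$ of length at most $\lambda$. It measures how well $p$ predicts $\alpha$. It is 0 on the empty string, and appending a digit raises it by between 0 and 1.

Let $\bar f(\alpha)$ be the average of $2^{f}$ over all extensions of $\alpha$ to length $\lambda$. Summing over the length of the additional match gives

$$2^{f(\alpha)}\le\bar f(\alpha)\le(\lambda+1)2^{f(\alpha)}.\tag{7}$$

If a test $g$ maximizes $\mathbb Eg(X)$ for a random string $X$, then every test $f$ satisfies

$$\mathbb E\,2^{f(X)-g(X)}\le1.\tag{8}$$

To see this, differentiate $\mathbb E\lg((1-\epsilon)2^{g(X)}+\epsilon2^{f(X)})$ at $\epsilon=0$.

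Imagine that each comparison *exposes* the digits of its two keys, one at a time, up to their first difference. Let $\mathcal F_j$ be everything exposed by the end of phase $j$. It determines the computation so far, and the unexposed digits are independent fair coins given $\mathcal F_j$. Let $\pi_x(j)$ be the exposed prefix of $v_x$ at that time.

The next lemma says that, with little extra information, the outcomes determine almost all exposed digits. It is proved in Appendix A.

**Lemma 4.2.** *There is a random variable $U_1$ with $H(U_1)=o(n)$ and the following property. At every time, $U_1$ and the outcomes so far determine, for every element $x$, a prefix of $v_x$ at most $O(\lg\lambda)$ digits shorter than its exposed prefix. We call it the label of $x$.*

Our tests depend on future states, so they might predict unexposed digits. The next lemma limits such luck. It is proved in Appendix B.

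**Lemma 4.3.** *(a) Let $\beta_{j,x}\ge0$ be weights determined by $(\mathcal F_j,Z^\circ)$, with $\mathbb E\sum_{j,x}\beta_{j,x}\le n\lambda$. There is a random set $\mathcal E$ of elements with $\mathbb E|\mathcal E|=o(n)$ such that, for all tests $t_{j,x}$ determined by $(\mathcal F_j,Z^\circ)$,*

$$\mathbb E\sum_j\sum_{x\notin\mathcal E}\beta_{j,x}\,\mathbf 1\big[t_{j,x}(v_x)-t_{j,x}(\pi_x(j))>5\Gamma\big]\le2n2^{-\Gamma}.$$

*(b) For all tests $h_j$ determined by $Z$,*

$$\mathbb E\sum_{j,x}\big(h_j(\pi_x(j))-h_j(\pi_x(j-1))-3\lg\lambda\big)^+\le H(Z)+O(n).$$

### 4.3 The Potential

Fix a phase $j$, which we omit from the following notation.

- Let $a_{b,i}$ be the probability under $r_b$ that block $b$ swaps cell $i$. Let $a_i$ be the sum of $a_{b,i}$ over the phase.
- The *hot* cells are $\mathcal K=\{i:a_i\ge\rho\}$. They are determined by the states of the phase.
- Let $k_i$ be the probability that $i$ is hot when the phase is redrawn from its ghost law.
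- Let $A$ be the set of cells actually swapped in the phase.

Always $|\mathcal K|=O(L/\rho)$. Since the expected number of swaps is $O(n)$, summing over the phases gives

$$\mathbb E\sum_j\Big(|A|+\sum_ia_i\Big)=O(n),\qquad \mathbb E\sum_j\sum_ik_i=\mathbb E\sum_j|\mathcal K|=O(n/\rho).\tag{9}$$

Start with all weights zero. If $x$ occupies cell $i$ at the start of phase $j$, add $a_i+\mathbf 1[i\in A\cup\mathcal K]$ to $\beta_{j,x}$, and add $k_i$ to $\beta_{j-1,x}$. Let $\mathcal E$ be the set given by Lemma 4.3(a) for these weights.

Let $U$ consist of $U_1$, the set of initial positions of $\mathcal E$, and the set of final positions of $\mathcal E$. Then $H(U)=o(n)$.

Define $X_{b,i}=v_x$ if cell $i$ holds an element $x\notin\mathcal E$ after block $b$. Otherwise let $X_{b,i}$ be the empty string. Give elements of $\mathcal E$ and blank cells the empty label. Two facts are essential:

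- The array $X_b$ is determined by $(Z,U,\mathcal V,Y_{>b})$, by undoing swaps from the sorted output.
- The labels in all cells at the start of a phase are determined by $U$ and the earlier outcomes.

The potential measures how predictable the contents of the cells are:

$$\Phi_j=\sum_i\mathbb E\,\max_f\,\mathbb E[f(X_{jL,i})\mid Z^\circ].$$

**Lemma 4.4.** $\Phi_J-\Phi_0\ge n\lambda/2-o(n\lambda)$.

*Proof.* We use Kelly's inequality [Kel56]. If $G$ is discrete and $W_z\ge0$ has $\mathbb EW_z\le1$ for each value $z$ of $G$, then

$$\mathbb E\lg W_G\le H(G).\tag{10}$$

This is Jensen's inequality applied to $\mathbb E[P(G)W_G]\le\sum_zP(z)\mathbb EW_z\le1$, where $P$ is the law of $G$.

For a value $z$ of $Z^\circ$, let $g^z_x$ be the optimal test for the initial cell of $x$. Take $W_z=\prod_x\big(2^{g_x^z(v_x)}/(\lambda+1)\big)$. The keys are independent, so (7) and (10) give $\Phi_0\le H(Z^\circ)+n\lg(\lambda+1)=o(n\lambda)$.

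At the end, cell $i\le n$ holds the $i$th smallest key, whose variance is at most $1/n$. The law $p$ of its first $\lambda$ digits thus has entropy at most $\lambda/2+O(1)$. The test of $p$ satisfies $f(v)\ge\lambda+\lg p(v)$. Hence $\Phi_J\ge n\lambda/2-O(n)-\lambda\mathbb E|\mathcal E|$. ∎

### 4.4 Bounding the Progress

**Lemma 4.5.** $\Phi_J-\Phi_0\le H(Z)+O(M\sqrt{Cw})\,n\lambda+o(n\lambda)$, *where the constant in $O(\cdot)$ is absolute.*

*Proof.* Fix a phase $j$. Let $X$ and $X'$ be the arrays at its start and end, and let $g_i$ and $f_i$ be the respective optimal tests given $Z^\circ$. Let $\alpha_i$ be the label in cell $i$ at the start.

Let $h$ be the test of the average of the distributions defining $f_i$ for $i\in\mathcal K$. If $\mathcal K$ is empty, take any fixed test. Put $e_i=f_i-h$. Since $X'$ is a permutation of $X$, we have $\sum_ih(X_i')=\sum_ih(X_i)$. Consequently

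$$\begin{aligned}\sum_i\big(f_i(X_i')-g_i(X_i)\big)={}&\sum_{i\in\mathcal K}e_i(X_i')+\sum_{i\notin\mathcal K}(f_i-g_i)(X_i)\\&+\sum_{i\notin\mathcal K}\big(e_i(X_i')-e_i(X_i)\big)+\sum_{i\in\mathcal K}(h-g_i)(X_i).\end{aligned}\tag{11}$$

The *total* of a quantity will mean its expected sum over all phases. The total of the left side is $\Phi_J-\Phi_0$.

**The first two sums.** The first is at most $|\mathcal K|\lg|\mathcal K|$, by the definition of $h$. For the second, the inequality $y\ln2\le2^y-1$ and (8) give

$$\mathbb E\big[(f_i-g_i)(X_i)\,\mathbf 1[i\notin\mathcal K]\big]\le(\lg e)\Pr[i\in\mathcal K].$$

Both totals are $o(n\lambda)$ by (9).

**Replacing values by labels.** If $x\notin\mathcal E$ starts the phase in cell $i$, then Lemma 4.2 gives, for every test $t$,

$$t(X_i)-t(\alpha_i)\le O(\lg\lambda)+\big[t(\pi_x(j))-t(\pi_x(j-1))\big]+\big[t(v_x)-t(\pi_x(j))\big].$$

For other cells the left side is zero. Define

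$$\Lambda_1=\sum_{i\notin\mathcal K}a_i\big(f_i(X_i)-f_i(\alpha_i)\big),\qquad \Lambda_2=\sum_{i\in A\cup\mathcal K}\big(h(X_i)-h(\alpha_i)\big).$$

In both quantities, the $O(\lg\lambda)$ terms and the last brackets have total $O(\Gamma n/\rho)=o(n\lambda)$, by (9) and Lemma 4.3(a).

In $\Lambda_1$, the first brackets have total at most $\rho n\lambda$, because $a_i<\rho$ and each exposed prefix grows by at most $\lambda$ digits overall. In $\Lambda_2$, they have total at most $H(Z)+o(n\lambda)$, by (9) and Lemma 4.3(b). Thus $\Lambda_1+\Lambda_2$ has total at most $H(Z)+o(n\lambda)$.

**The third sum.** It telescopes over the blocks of the phase to

$$\sum_b\sum_{i\in A_b\setminus\mathcal K}\big(e_i(X_{b,i})-e_i(X_{b-1,i})\big).$$

Let $\tilde e_{b,i}=-\lambda$ if an earlier block of the phase swapped cell $i$, and $\tilde e_{b,i}=e_i(\alpha_i)$ otherwise. In the first case $e_i(X_{b-1,i})\ge\tilde e_{b,i}$. In the second case $e_i(X_{b-1,i})\ge\tilde e_{b,i}-(h(X_i)-h(\alpha_i))$. The second case arises once for each $i\in A\setminus\mathcal K$, and we charge its loss to $\Lambda_2$. It remains to bound

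$$\sum_b\Big(\sum_{i\in A_b\setminus\mathcal K}e_i(X_{b,i})-\sum_{i\in A_b\setminus\mathcal K}\tilde e_{b,i}\Big).$$

Given $(Z,U,\mathcal V,Y_{>b})$, the first inner sum is a function of $Y_b$ alone. Given $(Z,U,\mathcal V,Y_{<b})$, so is the second. Both are at most $2CM\lambda$ in absolute value.

Replace each by its mean under $r_b$. Blocks after halting contribute nothing. By Pinsker's inequality, Cauchy–Schwarz and both directions of Lemma 4.1, the total changes by at most

$$O(CM\lambda)\sqrt{(5n/C)(wn+o(n))}=O(M\sqrt{Cw})\,n\lambda+o(n\lambda),$$

with an absolute constant. After the replacement we are left with

$$\sum_b\sum_{i\notin\mathcal K}a_{b,i}\big(e_i(X_{b,i})-\tilde e_{b,i}\big).$$

Cells in $A$ contribute at most $2\lambda\rho|A|$, whose total is $o(n\lambda)$. For any other cell, the difference equals $e_i(X_i)-e_i(\alpha_i)\le f_i(X_i)-f_i(\alpha_i)$. These cells contribute at most $\Lambda_1$.

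**The fourth sum.** We charge $h(X_i)-h(\alpha_i)$, for $i\in\mathcal K$, to the unused terms of $\Lambda_2$. As $g_i(X_i)\ge g_i(\alpha_i)$, at most $\sum_{i\in\mathcal K}(h-g_i)(\alpha_i)$ remains. Call the phase *bad* if one of these terms exceeds $7\Gamma$. The other phases contribute a total of $O(\Gamma n/\rho)=o(n\lambda)$.

Redraw the phase independently from its ghost law, keeping the $f_i$, $g_i$, $X_i$ and $\alpha_i$ fixed. This gives hot cells $\mathcal K^*$ and a test $h^*$. If the redrawn phase is bad, some $i\in\mathcal K^*$ satisfies

$$h^*(X_i)-g_i(X_i)>\Gamma\qquad\text{or}\qquad g_i(X_i)-g_i(\alpha_i)>6\Gamma.$$

Given $Z^\circ$, the redrawn phase is independent of $X$. For each $i\in\mathcal K^*$, the first event therefore has probability at most $2^{-\Gamma}$, by (8). The second event is covered by Lemma 4.2 and by Lemma 4.3(a) with the weights $k_i$. Hence the expected number of bad redrawn phases is $O(2^{-\Gamma}n/\rho)$.

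For any laws $P,P^*$ and event $B$, the variational formula for relative entropy gives

$$(\Gamma/2)P(B)\le\mathrm{KL}(P\|P^*)+\lg\big(1+2^{\Gamma/2}P^*(B)\big).$$

Given $Z^\circ$, $U$, $\mathcal V$ and the earlier outcomes, badness depends only on the outcomes of the phase. So Lemma 4.1 for phases bounds the expected number of actual bad phases by $O(n/\Gamma)$. Each contributes $O(\lambda L/\rho)$, for a total of $o(n\lambda)$.

Adding the bounds on the four sums in (11) proves the lemma. ∎

**Theorem 4.6.** *Fix $M$ and $\kappa$, and let $n$ be sufficiently large. If an in-place sorting algorithm with memory bound $\kappa\lambda$ makes at most $Mn$ expected moves on a random permutation, then it makes at least $\lg n!+cn/(\kappa M^2)$ expected comparisons. Here $c>0$ is an absolute constant.*

*Proof.* Lemmas 4.4 and 4.5 and (6) give $1/2-1/20-o(1)\le O(M\sqrt{Cw})$. As $C=100\kappa$, this forces $w=\Omega(1/(\kappa M^2))$ with an absolute constant. ∎

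## 5 Concluding Remarks

Theorems 3.2 and 4.6 show that, with a fixed number of words, sorting within $\varepsilon n$ comparisons of $\lg n!$ takes $\Theta(n/\sqrt\varepsilon)$ moves. The result is asymptotic, and our parameters make the algorithm of theoretical interest only.

The lower bound also applies to deterministic and stable algorithms, but the upper bound does not. It remains open whether $n\lg n+O(n)$ comparisons and $O(n)$ moves can be achieved deterministically in the worst case [XC26]. We also do not know whether stable sorting obeys the same inverse-square law.

## Appendix A: Construction of Labels

We prove Lemma 4.2. We designate $O(n/\lambda^2)$ elements, in expectation, as *pins*. The variable $U_1$ lists their initial positions and strings $v_x$, so $H(U_1)=O(n/\lambda)$.

The *depth* of a comparison between $x$ and $y$ is $\mathrm{lcp}(v_x,v_y)$. Recall that the expected number of comparisons is at most $n\lambda$.

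**Estimating depths.** Given the outcomes up to and including a comparison, the keys are uniform on a convex polytope. Let $d>0$ be the difference of the two compared keys, and let $\mu$ be its conditional median. The function $u\mapsto\Pr[d>u]$ is log-concave, because marginals of log-concave functions are log-concave [Pré73]. It equals 1 at 0 and $1/2$ at $\mu$. For $a\ge1$ it follows that

$$\Pr[d\le\mu/a]\le1-2^{-1/a}\le1/a,\qquad \Pr[d>a\mu]\le2^{-a}\le1/a.$$

Take $a=\lambda^3$. Then $\lg(1/d)=\lg(1/\mu)\pm3\lg\lambda$ for all but an expected $O(n/\lambda^2)$ comparisons.

The depth is at most $\min(\lambda,\lg(1/d))$. It is within $O(\lg\lambda)$ of that value unless both keys contain a run of $\lceil3\lg\lambda\rceil$ equal digits starting in their first $\lambda+1$ positions. An expected $O(n/\lambda^2)$ keys contain such a run.

The outcomes therefore determine an integer estimate $\hat k\ge0$ for each comparison. Apart from the exceptions above, the depth lies in $[\hat k,\hat k+s_1]$, where $s_1=O(\lg\lambda)$. Pin both ends of every comparison for which this fails.

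**Small components.** For $0\le k\le\lambda$, a *$k$-component* is a connected component of the graph of comparisons made so far with depth at least $k$. Put $u=\lambda^3$ and $s_2=\lceil10\lg\lambda\rceil$.

Condition on the outcomes so far and on the first $k$ digits of all keys. The remaining constraints concern only the relative order inside each $k$-component. Different components are thus independent. Within each one, the unordered set of suffixes is distributed as a set of independent uniform reals.

Suppose that $x$ is about to be compared and that its $k$-component has at most $u$ elements. Whether or not its partner lies in that component, the comparison has depth at least $k+s_2$ with probability at most $u^22^{-s_2}\le\lambda^{-4}$. Pin $x$ whenever this happens. Summing over comparisons and over $k$ gives $O(n/\lambda^2)$ expected pins.

**Large components.** For each $k$, go through the computation in order. Whenever a $k$-component has more than $u$ elements and no pin, pin one of its elements. Components only merge, so the components treated for a given $k$ are disjoint. This adds $O(n\lambda/u)$ pins.

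**The labels.** Consider a path of past comparisons from $x$ to a pin, meeting no other pin. Every edge has an unpinned end, so its estimate is valid. Hence $x$ shares its first $\min\hat k$ digits with the pin. The label of $x$ is the longest prefix obtained in this way, or the empty string if there is no such path. The label of a pin is its whole string.

Let an unpinned $x$ have an exposed prefix of length $l>s_2$, and put $k=l-1-s_2$. Some comparison of $x$ had depth at least $k+s_2$. As $x$ is unpinned, its $k$-component already had more than $u$ elements, and so contains a pin. A shortest path to a pin in this component yields a label of length at least $k-s_1=l-O(\lg\lambda)$. ∎

## Appendix B: Bounds on Luck

We prove Lemma 4.3. After the algorithm halts, expose the remaining digits of all the strings $v_x$. Each exposure is a fair coin belonging to one element, and the earlier exposures determine which element that is. A product of bounded martingales is therefore a martingale, provided that each exposure can change only one factor, known in advance.

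**Part (a).** Fix a value $z$ of $Z^\circ$. Let $\beta^z_{j,x}$ be the weights computed from $(\mathcal F_j,z)$, and define

$$R^z_{j,x}(v)=\frac{\Pr[v_x=v\mid\mathcal F_j,\ Z^\circ=z]}{\Pr[v_x=v\mid\mathcal F_j]}.$$

If $z$ is impossible given $\mathcal F_j$, take the weight to be 0 and the ratio to be 1. Put

$$W^z_x=1+\lambda^{-2}\sum_j\beta^z_{j,x}\big(R^z_{j,x}(v_x)-1\big),$$

where the sum stops just before the accumulated weight of $x$ would exceed $\lambda^2/2$. Then $W_x^z\ge1/2$.

Each summand has mean zero given $\mathcal F_j$. The conditional mean of $W_x^z$ therefore changes only when a digit of $x$ is exposed. Hence $\mathbb E\prod_xW^z_x=1$. Dropping the superscript when $z=Z^\circ$, we obtain from (10)

$$\mathbb E\sum_x\lg W_x\le H(Z^\circ).$$

Let $\mathcal E$ consist of the elements with $W_x>2^\Gamma$ or with total weight above $\lambda^2/2$. This set does not depend on the tests. Since $\lg W_x\ge-1$, Markov's inequality and (6) give

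$$\mathbb E|\mathcal E|\le\frac{H(Z^\circ)+n}{\Gamma}+\frac{2n}{\lambda}=o(n).$$

For $x\notin\mathcal E$ we have $\sum_j\beta_{j,x}R_{j,x}(v_x)\le\lambda^22^\Gamma$. The indices $j$ with $R_{j,x}(v_x)>2^{3\Gamma}$ thus carry weight at most $\lambda^22^{-2\Gamma}\le2^{-\Gamma}$.

For the other indices, condition on $(\mathcal F_j,Z^\circ)$. This fixes the test $t=t_{j,x}$. By (7), a uniform extension $v$ of $\pi_x(j)$ has $t(v)-t(\pi_x(j))>5\Gamma$ with probability at most $(\lambda+1)2^{-5\Gamma}$. The conditional probability that $v_x$ does so while $R_{j,x}(v_x)\le2^{3\Gamma}$ is therefore at most $(\lambda+1)2^{-2\Gamma}$. The expected weight of these occurrences is at most $n\lambda(\lambda+1)2^{-2\Gamma}\le n2^{-\Gamma}$. Adding the two cases proves (a).

**Part (b).** Fix a value $z$ of $Z$, and hence the tests $h_j$. Put

$$W_z=\prod_{j,x}\Big(1-\frac1\lambda+\frac1\lambda\cdot\frac{\bar h_j(\pi_x(j))}{\bar h_j(\pi_x(j-1))}\Big).$$

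Evaluated at the currently exposed prefix, each factor is a martingale that changes only when a digit of $x$ is exposed in phase $j$. So $\mathbb EW_z=1$.

At most $n\lambda$ factors differ from 1. Write $\delta=h_j(\pi_x(j))-h_j(\pi_x(j-1))$. By (7), the corresponding factor is at least

$$\max\Big(1-\frac1\lambda,\ \frac{2^{\delta}}{\lambda(\lambda+1)}\Big).$$

Its logarithm is thus at least $(\delta-3\lg\lambda)^+-O(1/\lambda)$. Summing over these factors and applying (10) with $G=Z$ proves (b). ∎
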